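# Inverse mean curvature flow with outer obstacle: a short proof by capillary approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Xu's existence, uniqueness and regularity theorem for the weak inverse mean curvature flow with a smooth outer obstacle. We solve a regularized equation with prescribed contact angle and let the angle tend to zero. Two applications of the maximum principle give a gradient bound that is independent of the angle and integrable up to the obstacle. The boundary regularity then follows from the classical theory of almost minimal boundaries. A separate last section improves the exponents to $C^{0,2/3}$ for the solution and $C^{1,1/2}$ for its level sets, in every dimension.

## 1. Introduction

### Setting

Let $(M,g)$ be a smooth Riemannian manifold of dimension $n\ge2$. Let $\Omega\Subset M$ be a connected open set with smooth nonempty boundary, let $E_0\Subset\Omega$ be a $C^{1,1}$ domain, and put $D_0=\Omega\setminus\overline{E_0}$.

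Fix a thin collar $\mathcal C\cong\partial\Omega\times(-d_0,d_0)$ whose closure misses $\overline{E_0}$. Fix a smooth function $d$, positive in $\Omega$, with $|\nabla d|\le1$, which equals the signed distance to $\partial\Omega$ on $\overline{\mathcal C}$. In the coordinates $(y,d)$ on $\mathcal C$, let $g_d$ be the metric of the slice at height $d$. The field $N=-\nabla d$ extends the outer normal of $\Omega$, and we write $u_N=\langle\nabla u,N\rangle$.

For $u\in\mathrm{Lip}_{\rm loc}(\Omega)$ with $\{u<0\}=E_0$, set
$$E_t=\{x\in\Omega:u(x)<t\},\qquad J_u^K(F)=P(F;K)-\int_{F\cap K}|\nabla u|\quad(F\subset\Omega).$$
Perimeter is taken in $M$, so it includes area lying on $\partial\Omega$. We use the definitions of [HI, Xu]:

- $u$ is an *interior solution* if $J^K_u(E_t)\le J^K_u(F)$ for all $t$, all $F\subset\Omega$ and all open $K$ with $E_t\Delta F\Subset K\Subset D_0$.
- $u$ is an *obstacle solution* if the same holds whenever $E_t\Delta F\Subset K\Subset M\setminus\overline{E_0}$.
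- A field $\nu$ *calibrates* $u$ if $|\nu|\le1$ and $\operatorname{div}\nu=\langle\nu,\nabla u\rangle=|\nabla u|$ in $D_0$.

Let $H_+$ be the positive part of the mean curvature of $\partial E_0$. Its suprema are essential suprema, and $\sup\emptyset=0$. Let $\sigma(x)$ be the supremum of the radii $r$ such that $B(x,r)\Subset\Omega$ and, on this ball, $\mathrm{Ric}>-1/(100nr^2)$ and $q=\operatorname{dist}(x,\cdot)^2$ is smooth with $\nabla^2q<3g$.

**Theorem 1** ([Xu, Theorem 6.1], with an explicit exponent). *There is an obstacle solution $u$, and it is unique on $\Omega\setminus E_0$. The following hold with $\gamma=2/5$.*

*(i) $u\in\mathrm{Lip}_{\rm loc}(\Omega)\cap BV(\Omega)\cap C^{0,\gamma}(\overline\Omega)$. For a.e. $x\in D_0$ and all $0<r\le\sigma(x)$,*
$$|\nabla u(x)|\le\sup_{\partial E_0\cap B(x,r)}H_++\frac{C(n)}r,\qquad|\nabla u(x)|\le Cd(x)^{\gamma-1}.$$

*(ii) $u$ is calibrated by a field $\nu$ with $\langle\nu,N\rangle\ge1-Cd^\gamma$ a.e. near $\partial\Omega$.*

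*(iii) There is $\delta>0$ such that $\partial E_t\cap\{d<\delta\}$ is a $C^{1,\gamma/2}$ hypersurface for every $t>0$.*

*(iv) Every interior solution $v$ satisfies $v\le u$ on $\Omega\setminus E_0$.*

**Theorem 2.** *Theorem 1 holds with $\gamma=2/3$. Moreover, $u|_{\partial\Omega}$ is Lipschitz, and the hypersurfaces in (iii) are $C^{1,1/2}$, uniformly in $t$.*

### Previous work and what is new

Huisken and Ilmanen [HI] introduced the weak flow. Xu [Xu] introduced the outer obstacle and proved Theorem 1 with a small unspecified $\gamma(n)$. Benatti, Mari, Rigoli, Setti and Xu [BMRSX, Theorem 1.11] identified this solution as a limit of renormalized $p$-capacitary potentials; their proof uses Xu's construction. A version issuing from a point is recorded in [ABM, Appendix C], and Chen and Lien [CL] prove interior estimates for general weak solutions. I know of no proof of Theorem 1 other than Xu's.

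Xu controls the *direction* of $\nabla u$ first and its *size* afterwards. His direction estimate requires a weighted flow with a soft obstacle, two Liouville theorems, an evolution inequality for the angle, and two blow-up arguments for the flow [Xu, §§4–6].

We reverse the order and need none of these. The new observation is that $|\nabla u|-u_N$ is bounded by a direct maximum principle. Thus the direction is automatically good wherever the gradient is large, which is enough to give $|\nabla u|\le Cd^{-1/2}$. The approximating graphs are then almost minimal boundaries lying on one side of a smooth hypersurface, and their direction is controlled by classical theory.

Theorem 2 is also new, to my knowledge. Its exponents are those of the translating cycloid, which Xu gives as the upper limit while leaving the optimal exponent open. Sections 2–5 prove Theorem 1. Section 6 is needed only for Theorem 2.

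Several ingredients are borrowed:

- The regularization and the local estimate (7) are variants of those in [HI]. Marquardt [Ma] used a mixed boundary problem for the right contact angle.
- The test function for (5) comes from capillarity theory [Sp, Ko].
- Weighting the gradient by a power of $d$, and using calibrations and almost minimality near $\partial\Omega$, appear in [Xu].
- Lemma 8 follows the classical treatment of minimal boundaries with obstacles [Mi, Ta].
- Section 5 is the comparison argument of [HI], as adapted in [Xu].

No result about inverse mean curvature flow is assumed.

### Classical results used

Besides linear elliptic theory [GT] and basic facts about $BV$, we use the following.

**(E)** Consider $\operatorname{div}\mathbf A(x,\nabla u)=\mathbf B(x,\nabla u)$, with smooth data and $\partial_p\mathbf A>0$, on a smooth compact domain. Impose a smooth Dirichlet or conormal condition on each boundary component. Then a $C^1$ bound for a classical solution gives $C^k$ bounds for all $k$. The same holds locally in the interior [LU, Chapters 4 and 10].

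Next, let $\mathcal M$ be $\mathcal C$ or $\mathcal C\times\mathbb R$. Write $\mathcal M=\Sigma\times(-d_0,d_0)$ and $m=\dim\mathcal M$. Fix $\Lambda>0$ and $\mu\in(0,1)$. A set $F$ is *almost minimal* if
$$P(F;B_\rho)\le P(G;B_\rho)+\Lambda\rho^{m-1+\mu}\quad\text{whenever }F\Delta G\Subset B_\rho\Subset\mathcal M .$$
Let $S(F)=\operatorname{spt}|D\chi_F|$, and let $\nu_F$ be the outer normal. There are constants $c,e_0,\theta,\rho_0>0$ such that the following hold for all such $F$, all $x=(y_0,d(x))\in S(F)$ with $|d(x)|<d_0/2$, and all $\rho\le\rho_0$.

**(R1)** Both $B_\rho(x)\cap F$ and $B_\rho(x)\setminus F$ have volume at least $c\rho^m$.

**(R2)** Given such $F_k,x_k$ and $\rho_k\to0$, the dilations of $F_k$ by $1/\rho_k$ about $x_k$ subconverge in $L^1_{\rm loc}$, together with their perimeter measures. The limit is a local perimeter minimizer $F_\infty\subset\mathbb R^m$ with $0\in S(F_\infty)$.

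**(R3)** Suppose the excess $\rho^{1-m}\int_{\partial^*F\cap B_\rho(x)}(1-\langle\nu_F,N\rangle)$ is at most $e_0$. Then $F=\{d>f(y)\}$ a.e. in the cylinder $B^\Sigma_{\theta\rho}(y_0)\times\{|d-d(x)|<2\theta\rho\}$, where $f(y_0)=d(x)$ and $|\nabla f|+\rho^{\mu/2}[\nabla f]_{\mu/2}\le1$.

See [Ta] for the Euclidean statements, [Si] for (R1) and (R2) with a variable metric, and [DS] for (R3) with variable coefficients. Any positive Hölder exponent in (R3) would give Theorem 1 with some $\gamma(n)$. Finally:

**(R4)** A nontrivial local perimeter minimizer in $\mathbb R^m$ that lies in a half-space is a half-space [Gi, Chapter 17].

## 2. The capillary problem

Let $E$ be a nonempty smooth open set with $\overline E\subset\Omega\setminus\overline{\mathcal C}$, and put $D=\Omega\setminus\overline E$. Since $\Omega$ is connected, the boundary of each component of $D$ meets $\partial E$. Let $h$ be a smooth function with $h>\max(H_{\partial E},0)$ on $\partial E$.

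For $\varepsilon\in(0,1]$ put
$$W=\sqrt{\varepsilon^2+|\nabla u|^2},\qquad\nu=\nabla u/W,\qquad a^{ij}=g^{ij}-\nu^i\nu^j .$$
For $\beta\in[0,1)$ consider
$$\operatorname{div}\nu=\frac{|\nabla u|^2}W\ \text{ in }D,\qquad u=0\ \text{ on }\partial E,\qquad u_N=\beta W\ \text{ on }\partial\Omega.\tag{1}$$
The equation is equivalent to $a^{ij}u_{ij}=|\nabla u|^2$, and also to $\operatorname{div}(e^{-u}\nu)=0$.

We first estimate a solution $u\in C^\infty(\overline D)$. Except in the proof of Lemma 4, constants depend only on $g$, $\Omega$, $d$, $d_0$ and $\max_{\partial E}h$. In particular, they do not depend on $\varepsilon$ or $\beta$.

The linearization of $a^{ij}u_{ij}-|\nabla u|^2$ is
$$L=a^{ij}\nabla_i\nabla_j-b^i\nabla_i,\qquad b^i=2W^{-1}a^{ij}W_j+2u^i .$$
Put $A=W^{-1}a^{1/2}(\nabla^2u)a^{1/2}$. The equation gives $\operatorname{tr}A=W-\varepsilon^2/W$, so
$$n|A|^2\ge W^2-2\varepsilon^2.\tag{2}$$

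**Lemma 3.** *For every smooth function $\eta$ and vector field $X$,*
$$W^{-1}L(\eta W)=\eta\big(|A|^2+\mathrm{Ric}(\nu,\nu)\big)+a^{ij}\eta_{ij}-2\langle\nabla u,\nabla\eta\rangle,\tag{3}$$
$$W^{-1}\big|L\langle X,\nabla u\rangle\big|\le C\big(|X|+|\nabla^2X|\big)+|\mathcal L_Xg|\,(|A|+W).\tag{4}$$

*Proof.* We have $W_i=\nu^ku_{ki}$ and $\nabla_k\nu^i=W^{-1}a^{il}u_{lk}$. Differentiating the equation therefore gives $a^{ij}\nabla_ku_{ij}=b^lu_{lk}$. When we commute derivatives, the curvature term contracted with $\nu^i\nu^j$ vanishes, because $\nu$ is parallel to $\nabla u$. Hence $L\nabla u=\mathrm{Ric}(\nabla u)$, and
$$LW=\langle\nu,L\nabla u\rangle+W^{-1}a^{ij}a^{kl}u_{ik}u_{jl}=W\big(\mathrm{Ric}(\nu,\nu)+|A|^2\big).$$
In $L(\eta W)$, the cross term $2a^{ij}\eta_iW_j$ cancels the first part of $-Wb^i\eta_i$. This proves (3). Similarly,
$$L\langle X,\nabla u\rangle=\mathrm{Ric}(X,\nabla u)+\langle a^{ij}\nabla^2_{ij}X,\nabla u\rangle+2\nabla_iX_k\,\big(a^{ij}u_{jl}a^{lk}-u^iu^k\big).$$
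The last bracket is symmetric in $i,k$ and has norm at most $W|A|+W^2$. This proves (4). ∎

**Lemma 4.** *There is $\varepsilon_0(E,h)\in(0,1]$ such that, for $\varepsilon\le\varepsilon_0$ and every $\beta$, we have $u\ge0$ in $D$ and $|\nabla u|\le h$ on $\partial E$.*

*Proof.* The equation is a linear elliptic equation for $u$ with no zeroth-order term, and $u_N\ge0$ on $\partial\Omega$. So $u\ge0$ by the strong maximum principle and Hopf's lemma.

Let $\phi=h\operatorname{dist}(\cdot,E)$ in a thin collar outside $E$, and let $H_\phi$ be the mean curvature of its level sets. For small $\tau,c>0$, we have $|\nabla\phi|\ge c$ and $|\nabla\phi|-H_\phi\ge c$ on $\{0\le\phi\le\tau\}$.

On $\{0\le\phi<\tau\}$, the function $v=-\tau\log(1-\phi/\tau)$ satisfies $|\nabla v|\ge|\nabla\phi|$ and $|\nabla^2v|\le C|\nabla v|^2$. With $e=\nabla v/|\nabla v|$ and $\varepsilon$ small,
$$a^{ij}(\nabla v)v_{ij}-|\nabla v|^2=|\nabla v|\big(H_\phi-|\nabla v|\big)+\frac{\varepsilon^2\,\nabla^2v(e,e)}{\varepsilon^2+|\nabla v|^2}\le-c^2+C\varepsilon^2<0 .$$
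So $u-v$ has no interior maximum. It vanishes on $\partial E$ and tends to $-\infty$ as $\phi\to\tau$. Hence $0\le u\le v$, and $|\nabla u|\le|\nabla v|=h$ on $\partial E$. ∎

From now on $\varepsilon\le\varepsilon_0$. The next proposition is the core of the proof.

**Proposition 5.** *In $D$ we have*
$$W-\beta u_N\le C_0,\tag{5}$$
$$W\le Cd^{-1/2}.\tag{6}$$
*If $x\in\Omega$, $r<\sigma(x)$ and $q=\operatorname{dist}(x,\cdot)^2$, then in $D\cap B(x,r)$*
$$\Big(1-\frac q{r^2}\Big)W\le\sup_{\partial E\cap B(x,r)}h+2\varepsilon+\frac{C(n)}r.\tag{7}$$

*Proof of (5).* Let $\Phi=(1+k_0d)W-\beta u_N$, with $k_0>0$ chosen below. It suffices to bound $W$ at a maximum point of $\Phi$.

If this point lies on $\partial E$, use Lemma 4. If it is interior, then (3) and (4) give
$$0\ge W^{-1}L\Phi\ge|A|^2-C(1+|A|+W),$$
and (2) gives $W\le C$.

Suppose it lies on $\partial\Omega$. There $\Phi=(1-\beta^2)W$, so the point maximizes $W|_{\partial\Omega}$. Since $\partial_du=-\beta W$ on $\partial\Omega$, the mixed derivatives $\partial_y\partial_du$ vanish at the point. Differentiating $W^2=\varepsilon^2+(\partial_du)^2+|\partial_yu|^2_{g_d}$ gives
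$$\partial_dW\ge-\beta\,\partial_d^2u-C_1W,$$
where $C_1$ bounds the second fundamental form of $\partial\Omega$. Hence
$$\partial_d\Phi=k_0W+\partial_dW+\beta\,\partial_d^2u\ge(k_0-C_1)W .$$
With $k_0=C_1+1$, the function $\Phi$ increases inwards, a contradiction.

*Proof of (6).* By (5), wherever $W\ge2C_0$ we have
$$u_N\ge W-C_0\ge\frac W2,\qquad a^{ij}d_id_j\le1-\frac{u_N^2}{W^2}\le\frac{2C_0}W.\tag{8}$$
Fix $\kappa\in(0,1)$ and consider a maximum point of $d^\kappa W$. It is not on $\partial\Omega$. If it is on $\partial E$, or if $W\le2C_0$ there, the maximum is bounded. Otherwise apply (3) with $\eta=d^\kappa$ and divide by $\kappa d^{\kappa-1}$:
$$0\ge-C-(1-\kappa)\frac{a^{ij}d_id_j}d+2u_N .$$
By (8), at this point
$$W\le C+\frac{a^{ij}d_id_j}d\tag{9}$$
and therefore $W\le C+2C_0/(dW)$. So $dW^2\le C$ there. The choice $\kappa=1/2$ proves (6).

*Proof of (7).* Let $\eta=r^2-q$ and consider a positive maximum of $\eta W$ in $\overline D\cap B(x,r)$. On $\partial E$, use Lemma 4. At an interior maximum, (2) and (3) give
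$$0\ge\frac\eta n(W^2-2\varepsilon^2)-1-3n-4rW .$$
Multiply by $n\eta$ and use $\eta\le r^2$. The resulting quadratic inequality gives $\eta W\le C(n)r+2\varepsilon r^2$. ∎

**Corollary 6.** *Problem (1) has a smooth solution for every $\beta\in[0,1)$.*

*Proof.* We use continuity in $\beta$, starting from $u\equiv0$ at $\beta=0$.

The linearized problem has operator $L$, a Dirichlet condition on $\partial E$, and the strictly oblique boundary operator $W^{-1}a^{ij}N_i\nabla_j$ on $\partial\Omega$. Its kernel is trivial by the strong maximum principle and Hopf's lemma. It is therefore invertible in Hölder spaces [GT, §6.7], and the set of solvable $\beta$ is open.

By (5), $W\le C_0/(1-\beta)$. As $u=0$ on $\partial E$, this is a $C^1$ bound. By (E), the set of solvable $\beta$ is closed in $[0,1)$. ∎

## 3. Passing to the limit

Choose smooth sets $E^j$ converging to $E_0$ in $C^1$, and functions $h_j$ as in Section 2, such that
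$$\limsup_{j\to\infty}\ \sup_{\partial E^j\cap Z}h_j\le\sup_{\partial E_0\cap Z'}H_+\qquad\text{for all open }Z\Subset Z'.\tag{10}$$
To do so, write $\partial E_0$ as a $C^{1,1}$ graph over a smooth hypersurface, along the flow of a smooth transversal field, and mollify the graph function in charts. Mean curvature is affine in the second derivatives, with coefficients continuous in the 1-jet. So the new mean curvature is a local average of the old one, up to a uniform $o(1)$. Take $h_j$ within $1/j$ of its positive part.

The $h_j$ are uniformly bounded on $\partial E^j$, so the constants in Proposition 5 do not depend on $j$. Fix $0<\varepsilon_j\le\min\{1/j,\varepsilon_0(E^j,h_j)\}$.

Extend each solution of (1) by $0$ to $E^j$, and extend its field $\nu$ by $\beta N$ to $\widetilde\Omega=\Omega\cup\mathcal C$. The normal components of $\nu$ match on $\partial\Omega$, so $\operatorname{div}\nu$ has no singular part there. With $\mu=1/2$, estimate (6) gives
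$$|\nabla u|\le Cd^{\mu-1}\ \text{ in }\Omega,\qquad|\operatorname{div}\nu|\le C|d|^{\mu-1}\ \text{ in }\widetilde\Omega\setminus\overline{E^j}.\tag{11}$$
The first bound gives a uniform bound in $C^{0,\mu}(\overline\Omega)$. Indeed, one can join two points near $\partial\Omega$ at small distance $s$ by moving each inwards by $s$ and then moving across.

First let $\beta\to1$ with $j$ fixed. A subsequence converges to a function $u_j$, uniformly on $\overline\Omega$ and, by (E), locally smoothly in $\Omega\setminus\overline{E^j}$. The fields converge a.e. to a field $\nu_j$, equal to $\nabla u_j/W_j$ in $\Omega\setminus\overline{E^j}$ and to $N$ outside $\Omega$.

Then let $j\to\infty$. Along a subsequence, $u_j\to u$ uniformly, and $\nu_j\rightharpoonup\nu$ weakly-$*$ in $L^\infty_{\rm loc}(\widetilde\Omega\setminus\overline{E_0})$. The bounds (11) survive both limits. We have $|\nu|\le1$, $u\ge0$, and $u=0$ on $\overline{E_0}$. Redefine $u=-\operatorname{dist}(\cdot,\partial E_0)$ in $E_0$.

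**Proof of (i).** The first bound in (11) gives the stated function spaces and the second gradient estimate. For the first estimate, apply (7) with a radius $r'<r$, pass to the limit using (10), and let $r'\uparrow r$. ∎

**The field $\nu$ calibrates $u$.** In $\Omega\setminus\overline{E^j}$ we have
$$\operatorname{div}(e^{-u_j}\nu_j)=0,\qquad\operatorname{div}\nu_j\ge|\nabla u_j|-\varepsilon_j .$$
The identity passes to the limit and gives $\operatorname{div}\nu=\langle\nu,\nabla u\rangle$ in $D_0$. The inequality gives $\operatorname{div}\nu\ge|\nabla u|$, by lower semicontinuity. Since $|\nu|\le1$, equality holds. ∎

## 4. The obstacle condition and boundary regularity

**Lemma 7.** *Let $O$ be a smooth open subset of a Riemannian manifold $\mathcal M$. Let $Y$ be a field on $\mathcal M$ with $|Y|\le1$ and $\operatorname{div}Y\in L^1_{\rm loc}(\mathcal M)$. Assume that $Y|_{\mathcal M\setminus O}$ is smooth and equals the outer normal on $\partial O$. Let $U\in C(\overline O)\cap W^{1,1}_{\rm loc}(\overline O)$ satisfy $\langle Y,\nabla U\rangle=|\nabla U|$.*

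*Then every set $F=\{x\in O:U(x)<t\}$ has locally finite perimeter, and*
$$P(F;K)-P(G;K)\le\int(\chi_F-\chi_G)\operatorname{div}Y\qquad\text{whenever }F\Delta G\Subset K\Subset\mathcal M .$$

*Proof.* For $\psi\in C_c^1(\mathcal M)$,
$$\int_O\operatorname{div}(\psi Y)=-\int_{\mathcal M\setminus O}\operatorname{div}(\psi Y)=\int_{\partial O}\psi .$$
By approximation, the first and last terms also agree for $\psi=\zeta w_k$, where $0\le\zeta\in C_c^1(\mathcal M)$ and $w_k=\min\{1,k(t-U)_+\}$. Since $\langle Y,\nabla w_k\rangle=-|\nabla w_k|$, we get
$$\int_Ow_k\operatorname{div}(\zeta Y)=\int_O\zeta|\nabla w_k|+\int_{\partial O}\zeta w_k=\int\zeta\,|D(w_k\chi_O)| .$$
Letting $k\to\infty$ gives $\int\zeta|D\chi_F|\le\int_F\operatorname{div}(\zeta Y)$.

If $G$ has locally finite perimeter, strict approximation of $\chi_G$ by bounded smooth functions gives $\int_G\operatorname{div}(\zeta Y)\le\int\zeta|D\chi_G|$. Combine the two inequalities, with $\zeta$ supported in $K$ and equal to $1$ near $\overline{F\Delta G}$. ∎

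Apply the lemma with $\mathcal M=\widetilde\Omega\setminus\overline{E_0}$, $O=D_0$, $U=u$ and $Y=\nu$. For competitors $G\subset\Omega$, it says $J_u^K(E_t)\le J_u^K(G)$. Hence **$u$ is an obstacle solution**.

Apply it also in $\mathcal M=\mathcal C\times\mathbb R$, with $O=\{d>0\}$ and $U(x,z)=u_j(x)-\varepsilon_jz$. Take $Y=\nabla U/|\nabla U|=(\nu_j,-\varepsilon_j/W_j)$ in $O$ and $Y=N$ outside $O$. This field does not depend on $z$, so $\operatorname{div}Y=\operatorname{div}\nu_j$. Let $F_j=\{U<0\}\subset O$.

By (11), the sets $F=F_j$ in $\mathcal C\times\mathbb R$ and $F=E_t\cap\mathcal C$ in $\mathcal C$ all satisfy
$$F\subset\{d>0\},\qquad P(F;K)\le P(G;K)+C\int_{F\Delta G}|d|^{\mu-1}\quad\text{for }F\Delta G\Subset K\Subset\mathcal M.\tag{12}$$
The competitors $G$ are allowed to cross the obstacle. If $F\Delta G$ lies in a ball of radius $\rho$, the error term is at most $C\rho^{m-1+\mu}$. So these sets are almost minimal, uniformly in $j$ and $t$. (Slicing along normal lines also bounds the error by $C\rho^\mu P(F\Delta G)$, so the multiplicative definition of almost minimality used in [DS] holds too.)

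**Lemma 8.** *Let $\alpha=\mu/2$. There are $\delta,\rho_1,C>0$ with the following property. Suppose $F$ satisfies (12) and $x=(y_0,d(x))\in S(F)$ has $d(x)<\delta$. Then, in a cylinder about $x$ over $B^\Sigma_{\rho_1}(y_0)$, the set $F$ is a.e. the epigraph of a function $f\ge0$ with $\|f\|_{C^{1,\alpha}}\le C$. Moreover,*
$$1-\langle\nu_F(x),N\rangle\le Cd(x)^{2\alpha/(1+\alpha)}.\tag{13}$$

*Proof.* We claim that, for all small $\rho$, the hypothesis of (R3) holds whenever $d(x)\le\rho^2$. Otherwise take counterexamples $F_k,x_k$ with $\rho_k\to0$. By (R2), their dilations subconverge to a minimizer $F_\infty\subset\{x_m>0\}$ with $0\in S(F_\infty)$, while $N$ converges to $-e_m$. By (R4), $F_\infty=\{x_m>0\}$. Both $D\chi$ and $|D\chi|$ converge weakly, so the excess tends to $0$, a contradiction.

Fix such a $\rho$. Then (R3) provides $f$, and $f\ge0$ because $F\subset\{d>0\}$. Moving a distance $s<\rho_1=\theta\rho$ from $y_0$ in the direction of $-\nabla f(y_0)$ gives
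$$0\le d(x)-s|\nabla f(y_0)|+Cs^{1+\alpha}.$$
For small $\delta$ we may take $s=d(x)^{1/(1+\alpha)}$, or let $s\to0$ if $d(x)=0$. Hence $|\nabla f(y_0)|\le Cd(x)^{\alpha/(1+\alpha)}$. Finally, $1-\langle\nu_F,N\rangle\le C|\nabla f|^2$. ∎

**Proof of (ii).** Here $\alpha=1/4$. Let $0<d(x)<\delta$. The point $(x,u_j(x)/\varepsilon_j)$ is a smooth boundary point of $F_j$, with outer normal $(\nu_j,-\varepsilon_j/W_j)$. So (13) gives
$$\langle\nu_j,N\rangle(x)\ge1-Cd(x)^{2/5}.$$
This inequality passes to the weak limit $\nu$. ∎

**Proof of (iii).** By Lemma 8, $S(E_t)\cap\{d<\delta\}$ is a $C^{1,1/4}$ hypersurface. It remains to show that every $x\in\partial E_t$ with $d(x)<d_0/4$ lies in $S(E_t)$.

Every ball $B_\rho(x)$ meets the open set $E_t$, so we need only show $|B_\rho(x)\setminus E_t|>0$ for small $\rho$. This is clear if $x\in\partial\Omega$. Otherwise $u(x)=t$, and for $s<t$ the set $E_s$ misses a neighbourhood of $x$. So either $|E_s\cap B_{\rho/2}(x)|=0$, or $B_{\rho/2}(x)$ meets $S(E_s)$ and (R1) applies. In both cases $|B_\rho(x)\setminus E_s|\ge c'\rho^n$, with $c'>0$ independent of $s$. Let $s\uparrow t$. ∎

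## 5. Maximality and uniqueness

The following proposition gives (iv) and uniqueness, and so completes the proof of Theorem 1.

**Proposition 9.** *If $u$ is any obstacle solution and $v$ is any interior solution, then $v\le u$ in $D_0$.*

*Proof.* Call $\varphi\in\mathrm{Lip}_{\rm loc}(\Omega)\cap W^{1,1}(\Omega)$ *admissible* if it is bounded, nonnegative, and zero near $\overline{E_0}$. We first show that, for admissible $\varphi$ and $\lambda>1$,
$$\int_\Omega\varphi|\nabla v|\le\int_\Omega\big(|\nabla(v-\varphi)|-|\nabla v|\big)+\int_{\partial\Omega}\varphi,\tag{14}$$
$$\int_\Omega\big(\lambda|\nabla u|-|\nabla(\lambda u+\varphi)|\big)+\int_{\partial\Omega}\varphi\le\int_\Omega\varphi|\nabla u|.\tag{15}$$

If $\varphi$ has compact support in $\Omega$, compare $\{v<t\}$ with $\{v-\varphi<t\}$ and integrate in $t$. The coarea formula gives (14). In general, apply this to $\zeta_k\varphi$, where $\zeta_k=\min\{1,(kd-1)_+\}$. By convexity,
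$$|\nabla(v-\zeta_k\varphi)|-|\nabla v|\le\zeta_k\big(|\nabla(v-\varphi)|-|\nabla v|\big)+\varphi|\nabla\zeta_k| .$$
The bracket is bounded by $|\nabla\varphi|$, and $\int\varphi|\nabla\zeta_k|\to\int_{\partial\Omega}\varphi$. This proves (14). Taking $\varphi=1$ near $\partial\Omega$ shows that every interior solution, including $u$, lies in $W^{1,1}(\Omega)$.

For (15), compare $\{\lambda u<t\}$ with $\{\lambda u+\varphi<t\}$ and integrate in $t$. Here we use that, for $\psi\in W^{1,1}(\Omega)$ and a.e. $t$, the perimeter of $\{\psi<t\}$ on $\partial\Omega$ is the area of the set where the trace of $\psi$ is less than $t$.

We may assume that $v$ is bounded, because $v_\ell=\min(v,\ell)$ is an interior solution for every $\ell>0$. Indeed, for $t\le\ell$ we have $J_{v_\ell}=J_v$ on $\{v<t\}$ and $J_{v_\ell}\ge J_v$ on competitors. For $t>\ell$ the sublevel set is $\Omega$, which trivially minimizes.

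Fix $\lambda\in(1,2)$ and suppose that $s_0=\sup_{D_0}(v-\lambda u)>0$. Choose $c\in(0,s_0)$ with $s_0-c\le\lambda-1$. Let $w=(v-\lambda u-c)_+$ in $D_0$ and $w=0$ in $\overline{E_0}$. Since $u=v=0$ on $\partial E_0$, the function $w$ is admissible. Also $w\le\lambda-1<1$.

With $\varphi=w$, the right side of (14) equals the left side of (15). Hence
$$\int w|\nabla v|\le\int w|\nabla u|.\tag{16}$$
With $\varphi=w^2/2$ we have $\nabla(\lambda u+\varphi)=(1-w)\lambda\nabla u+w\nabla v$. So (16) and (15) give
$$(\lambda-1)\int w|\nabla u|\le\int w\big(\lambda|\nabla u|-|\nabla v|\big)\le\frac12\int w^2|\nabla u|\le\frac{\lambda-1}2\int w|\nabla u| .$$
Thus $w\nabla u=0$ a.e., and $w\nabla v=0$ a.e. by (16). So $w^2$ is constant on the connected set $\Omega$, hence zero. This contradicts $c<s_0$. Therefore $v\le\lambda u$, and we let $\lambda\downarrow1$. ∎

## 6. The cycloid exponents

We now prove Theorem 2. The first step is a tangential gradient estimate, in the spirit of [SS]. For a solution of (1), put $T=|\partial_yu|_{g_0}$ on $\overline{\mathcal C}\cap\overline\Omega$. The norm is that of the fixed metric $g_0$ of $\partial\Omega$.

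**Lemma 10.** *Solutions of (1) satisfy $T\le C$ and $W\le Cd^{-1/3}$.*

*Proof.* Consider a maximum point of $\Psi=T+dW$ on $\overline{\mathcal C}\cap\overline\Omega$, lying over $y_0\in\partial\Omega$. By (6), $dW\le C$ everywhere and $W\le C$ on $\{d=d_0\}$. So we may assume that $T>0$ and $d<d_0$ at the point.

Suppose the point lies on $\partial\Omega$. There $\Psi=T$ and $\varepsilon^2+T^2=(1-\beta^2)W^2$, so the point maximizes $W|_{\partial\Omega}$. As in the proof of (5), $\partial_y\partial_du=0$. Then $\partial_dT=0$ and $\partial_d\Psi=W>0$, a contradiction.

So the point is interior. Choose a $g_0$-unit vector $X(y_0)$ with $Xu=T$ at the point. Extend it by radial parallel transport in $(\partial\Omega,g_0)$, and then independently of $d$. We have $Xu\le T$ nearby, so $Xu+dW$ has a local maximum.

The $C^2$ norm of $X$ is uniformly bounded. Also $\mathcal L_Xg=\mathcal L_Xg_d$ and $\mathcal L_Xg_0(y_0)=0$, so $|\mathcal L_Xg|\le Cd$ at the point. By (3) and (4),
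$$0\ge d|A|^2-Cd(|A|+W)-C+2u_N\ge2u_N-C' .$$
By (8), $W\le C$ at the point. Hence $\Psi\le C$ everywhere.

In the collar we now have
$$a^{ij}d_id_j=\frac{\varepsilon^2+|\partial_yu|_{g_d}^2}{W^2}\le\frac C{W^2}.$$
The same bound holds outside the collar, where $W\le C$. So (9) becomes $W\le C+C/(dW^2)$, which gives $dW^3\le C$ at the maximum point of $d^\kappa W$. Take $\kappa=1/3$. ∎

Thus $u|_{\partial\Omega}$ is Lipschitz, and (11), (12) and Lemma 8 hold with $\mu=2/3$. This proves (i) with $\gamma=2/3$, and gives uniformly $C^{1,1/3}$ graphs. We improve them using an idea of Giaquinta and Giusti [GG].

**Lemma 11.** *For $\mu=2/3$, the functions $f$ in Lemma 8 are uniformly $C^{1,1/2}$ on $B^\Sigma_{\rho_1/2}(y_0)$.*

*Proof.* In coordinates, the area of the graph of $f$ is $\int\mathcal A(y,f,\nabla f)$. The integrand $\mathcal A$ is smooth, and uniformly convex in its last variable on bounded sets.

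Fix a small ball $B_s$ with centre $y_1$. Let $Q$ be the second-order Taylor polynomial of $\mathcal A(y_1,f(y_1),\cdot)$ at $\nabla f(y_1)$. Let $\tilde f$ minimize $\int_{B_s}Q(\nabla\tilde f)$ with $\tilde f=f$ on $\partial B_s$. It solves a linear equation with constant coefficients.

Apply the global $C^{1,1/3}$ estimate [GT, §8.11] to $\tilde f$ minus the affine function tangent to $f$ at $y_1$. It gives $|\nabla\tilde f-\nabla f(y_1)|\le Cs^{1/3}$. The same bound holds for $f$. So, for both $w=f$ and $w=\tilde f$,
$$\mathcal A(y,w,\nabla w)=Q(\nabla w)+O(s)\quad\text{in }B_s .$$
Write $\langle\cdot\rangle_s$ for the mean over $B_s$, and let $I=\langle|\nabla(f-\tilde f)|^2\rangle_s$. Use the epigraph of $\tilde f$ as a competitor in (12), and then the Hölder and Poincaré inequalities:
$$cI\le\big\langle Q(\nabla f)-Q(\nabla\tilde f)\big\rangle_s\le Cs+C\big\langle|f-\tilde f|^{2/3}\big\rangle_s\le Cs+C(s^2I)^{1/3}.$$
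Hence $I\le Cs$.

Let $\omega(s)=\big\langle|\nabla f-\langle\nabla f\rangle_s|^2\big\rangle_s^{1/2}$. Interior estimates for $\tilde f$ give
$$\omega(\vartheta s)\le C\vartheta\,\omega(s)+C_\vartheta s^{1/2}\qquad(0<\vartheta<1/2).$$
Fix $\vartheta$ with $C\vartheta\le\vartheta^{3/4}$ and iterate. This gives $\omega(s)\le Cs^{1/2}$, and Campanato's criterion finishes the proof. ∎

Applied to $E_t$, Lemma 11 gives the uniform $C^{1,1/2}$ regularity of the level sets. Applied to $F_j$, it lets us derive (13) with $\alpha=1/2$. The proof of (ii) then gives $\langle\nu,N\rangle\ge1-Cd^{2/3}$. This proves Theorem 2. ∎
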